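# On the recourse of maximum matchings under random edge arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a graph on $n$ vertices arrive in uniformly random order, and a maximum matching has to be kept at all times. The recourse is the total number of changes made to the matching. For trees, Bernstein and Dudeja placed the worst-case expected recourse between $\Omega(n\log n)$ and $O(n\log^2 n)$. We close this gap: on every forest, shortest augmenting paths have expected recourse $O(n\log n)$. More precisely, the worst case over trees of diameter at most $D$ is $\Theta(n\log D)$ for $4\le D<n$. The proof rests on a geometric tail bound for peel numbers that is valid in every percolated forest. We also show that outerplanar graphs of bounded degree can force expected recourse $\Omega(n^{3/2})$, and we raise the lower bound for general graphs from $\Omega(n^2/\log n)$ to $\Omega(n^2/\sqrt{\log n})$.

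**Keywords.** Maximum matching, recourse, random order, peel number, percolation on trees.

## 1. Introduction

A *matching* in a graph $G$ is a set of pairwise disjoint edges, and we write $\nu(G)$ for the largest size of one. When edges are added one at a time, a maximum matching may have to be rearranged in order to stay maximum. If $M_i$ is the matching held after $i$ arrivals, then $\sum_i|M_i\triangle M_{i-1}|$ is called the *recourse*. This paper asks how large the recourse must be when the graph is arbitrary and the order is random.

Most earlier work concerns bipartite graphs in which the vertices of one side arrive together with all their edges, a model due to E. F. Grove, M.-Y. Kao, P. Krishnan, and J. S. Vitter [7]. There, K. Chaudhuri, C. Daskalakis, R. D. Kleinberg, and H. Lin obtained expected recourse $O(n\log n)$ for a random order [4]. For an arbitrary order, A. Bernstein, J. Holm, and E. Rotenberg obtained $O(n\log^2n)$ [2], and B. Bosek, D. Leniowski, P. Sankowski, and A. Zych-Pawlewicz obtained $O(n\log n)$ on trees [3].

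Edge arrivals are harder. A path that grows alternately at its two ends already forces recourse $\Omega(n^2)$. A. Bernstein and A. Dudeja therefore studied edges arriving in random order [1]. They proved that the expected recourse is $\Theta(n\log n)$ for paths, $O(n\log^2n)$ for trees, and $\Omega(n^2/\log n)$ for a family of non-bipartite graphs. We know of no later improvement to either of the last two bounds.

Recall that a path is *augmenting* for a matching $M$ if its edges lie alternately outside and inside $M$ and both of its ends are missed by $M$. Our upper bounds concern the following standard procedure.

**Algorithm S** (*Shortest augmenting paths*). This algorithm maintains a maximum matching $M$ of a growing graph $H$.

**S1.** [Start.] Let $H$ have no edges, and set $M\gets\emptyset$.

**S2.** [Receive.] If all edges have arrived, stop. Otherwise add the next edge to $H$.

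**S3.** [Augment.] If $H$ has an augmenting path for $M$, take a shortest one $P$, breaking ties arbitrarily, and set $M\gets M\triangle P$. Go to S2. ∎

Our main result, Theorem 6, is that Algorithm S has expected recourse at most
$$m(1+54\log D)$$
on every forest with $m$ edges whose components have diameter at most $D$. Theorem 7 shows that no algorithm improves on this by more than a constant factor in the worst case. The bound fails badly as soon as the treewidth is two: Theorem 9 gives outerplanar graphs that require $\Omega(n^{3/2})$. For general graphs, Theorem 11 gives the lower bound $\Omega(n^2/\sqrt{\log n})$.

The analysis of trees in [3] uses distances that never decrease as vertices arrive, and this monotonicity is lost under edge arrivals. We instead study the forest at one fixed moment and cut it into small pieces. A long augmentation requires either a long path inside a piece, or an edge that controls a certain parity at the boundary of its piece. Long paths are unlikely to be present, and an influence inequality shows that few edges have such control.

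**The random-order model.** Each edge of a finite simple graph $G$ receives an independent arrival time, uniform on $(0,1)$. The edges that have arrived by time $p$ form the spanning subgraph $G_p$, which is bond percolation with parameter $p$. Let $R(G)$ be the recourse of Algorithm S. Let $R^*(G)\le R(G)$ be the least recourse of any sequence of maximum matchings, chosen with the whole order known in advance. All our lower bounds are for $R^*$, so they apply to every algorithm. Logarithms are natural unless a base is shown.

## 2. The peel number

In a rooted tree, delete all leaves and their parents, and repeat until nothing is left. Give the numbers $0$ and $1$ to the leaves and parents of the first round, $2$ and $3$ to those of the second, and so on. L. Devroye, M. K. Goh, and R. Y. Zhao call the number given to a vertex $x$ its *peel number* $\rho(x)$ [5]. We call $x$ *even* or *odd* according to the parity of $\rho(x)$. We only use the recursive description
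$$
\rho(x)=\begin{cases}
0,&\text{if $x$ has no children;}\\
1+\min\{\rho(y):y\text{ an even child of }x\},&\text{if $x$ has an even child;}\\
1+\max\{\rho(y):y\text{ a child of }x\},&\text{otherwise.}
\end{cases}\tag{1}
$$
Thus $x$ is even exactly when it has no even child, and $\rho(x)$ is at most the height of the subtree of $x$. For a vertex $u$ of a forest $H$, let $\rho_H(u)$ be the peel number of $u$ when its component is rooted at $u$.

The recursion (1) is closely related to the mini-max distance of [3], and the next lemma is the edge-arrival form of a bound given there.

**Lemma 1.** *Let $M$ be a maximum matching of a forest $H$, and let $e=uv$ join two components of $H$. If $\nu(H+e)>\nu(H)$, then $\rho_H(u)$ and $\rho_H(v)$ are even, and $H+e$ has an augmenting path for $M$ with at most $\rho_H(u)+\rho_H(v)+1$ edges.*

*Proof.* Root the component of $u$ at $u$. For each odd vertex $y$, choose a child $c(y)$ with $\rho(c(y))=\rho(y)-1$. The edges $yc(y)$ form a matching, and every edge of the component has an odd end. So the matching number of the component equals its number of odd vertices, and every maximum matching covers all of them. Since $\nu(H+e)>\nu(H)$, some maximum matching of $H$ misses $u$. Hence $u$ is even.

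Put $x_0=u$, and suppose that we have reached an even vertex $x_i$. If $M$ misses $x_i$, stop. Otherwise the partner $y$ of $x_i$ is one of its children, because $x_0$ is the root and, for $i>0$, the parent of $x_i$ is matched to $x_{i-1}$. So $y$ is odd, and we put $x_{i+1}=c(y)$. By (1), $\rho(x_{i+1})\le\rho(x_i)-2$.

This produces an alternating path of even length at most $\rho_H(u)$ from $u$ to a vertex missed by $M$. We do the same at $v$ and join the two paths by $e$. ∎

## 3. Distribution of the peel number

Throughout this section, $F$ is a forest with $m$ edges, $0<p<1$, and $\epsilon=1-p$. For an edge $e=uv$ of $F$, put $H=F_p-e$ and define
$$
Z_e(p)=\begin{cases}\max\{\rho_H(u),\rho_H(v)\},&\text{if both numbers are even;}\\0,&\text{otherwise.}\end{cases}
$$
We shall prove that $Z_e(p)$ has a geometric tail on average over $e$. This takes three lemmas.

Consider a path that descends from the root of a tree. A vertex *hangs from* the path if it is off the path and its parent is on it. The path is *clear* if all vertices hanging from it are odd. Parities alternate along a clear path. Moreover, a clear path stays clear when the root is moved to its other end, since the hanging subtrees do not change.

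**Lemma 2.** *Let $K$ be a tree rooted at $u$, and let $W$ be a set of at most two of its vertices. Let $T$ be obtained from $K$ by attaching further subtrees below vertices of $W$. If $\rho_T(u)$ exceeds the height of $K$, then there is a $b\in W$ such that the path from $u$ to $b$ is clear, either in $K$ or in $K$ with one new leaf attached to the other vertex of $W$.*

*Proof.* Label the vertices of $K$ from the bottom up, looking only at children in $K$. A vertex gets the label O if it has a child labelled E. It gets the label E if it is not in $W$ and all its children are labelled O. Every other vertex gets the label U.

Consider any tree obtained from $K$ by attaching subtrees at $W$, including $K$ itself. By induction using (1), vertices labelled E are even in this tree and vertices labelled O are odd. In both cases, the peel number is at most the height of the vertex's subtree in $K$. Our hypothesis therefore forces $u$ to have the label U.

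A U-vertex has no child labelled E, and it either belongs to $W$ or has a child labelled U. In particular, its subtree meets $W$. Descend from $u$ through U-vertices until reaching a vertex $b$ with no child labelled U. Then $b\in W$, and each vertex hanging from this path is labelled O or U. If all are labelled O, the path is clear in $K$.

Otherwise, let $y$ be a hanging U-vertex. Its subtree contains the other vertex $b'$ of $W$, so $y$ is unique. A maximal descent from $y$ through U-vertices must end at $b'$. Every vertex hanging from this second path has a U-parent and a subtree that avoids $W$, so it is labelled O. Thus $b'$ is even in $K$ and becomes odd when a leaf is attached to it. In both trees, parities alternate from $b'$ up to $y$. In one of them $y$ is odd, and there the path from $u$ to $b$ is clear. ∎

Next, let $B$ be a tree with root $b$, and let $B'$ be either $B$ or $B$ with one extra leaf. Keep each edge of $B$ independently with probability $p$, and always keep the extra edge. An edge of $B$ is *pivotal for* $(B',b)$ if changing its state changes the parity of $b$ in its component. The following is an instance of the standard bound on the total influence of a function that is monotone in each variable; see [9].

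**Lemma 3.** *If $B$ has $t$ edges, then the expected number of edges pivotal for $(B',b)$ is at most $\frac12\sqrt{t/(p\epsilon)}$.*

*Proof.* Let $\omega_e$ indicate that $e$ is kept. Let $g_x$ indicate that $x$ is even in the tree of descendants that it reaches by kept edges. Then
$$g_x=\prod_{y\text{ child of }x}(1-\omega_{xy}g_y).$$
It follows that $g_b$ is monotone in each $\omega_e$, in a direction determined by the depth of $e$. If $I_e$ is the probability that $e$ is pivotal, we get $|\mathrm{Cov}(g_b,\omega_e)|=p\epsilon I_e$.

The variables $(\omega_e-p)/\sqrt{p\epsilon}$, for $e$ in $B$, are orthonormal. Bessel's inequality gives
$$p\epsilon\sum_eI_e^2\le\mathrm{Var}(g_b)\le\frac14,$$
and the Cauchy–Schwarz inequality finishes the proof. ∎

Suppose that the edges of $F$ are partitioned into subtrees, which we call *pieces*. A *boundary vertex* is one that lies in more than one piece. Partitions of the following kind are familiar from the work of G. N. Frederickson [6].

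**Lemma 4.** *For every real $s\ge1$, there is a partition of $F$ in which each piece has at most $s$ edges and at most two boundary vertices, and at most $16m/s$ pieces have a boundary vertex.*

*Proof.* We may assume that $F$ is a tree. The partition into single edges meets the two conditions on each piece. Among all partitions that do, take one with the fewest pieces. If it has one piece, we are done.

Otherwise, form a tree $\Gamma$ with one edge for each piece. This edge joins the two boundary vertices of the piece, or joins its only boundary vertex to a new vertex. The leaves of $\Gamma$ are exactly the new vertices. Call a piece, and its edge in $\Gamma$, *large* if the piece has more than $s/2$ edges, and *small* otherwise. The number $\lambda$ of large pieces is at most $2m/s$.

Two small pieces that share a vertex $b$ could be merged if one of them had no other boundary vertex, or if $b$ lay in no third piece. By minimality, every vertex of degree two in $\Gamma$ meets a large edge. Likewise, every small pendant edge is attached at a vertex whose other edges are all large.

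Hence $\Gamma$ has at most $2\lambda$ vertices of degree two and at most $3\lambda$ leaves. It has fewer vertices of degree at least three than leaves, so it has at most $8\lambda\le16m/s$ edges. ∎

**Theorem 5.** *For every forest $F$ with $m$ edges, every $0<p<1$, and every integer $k\ge1$,*
$$\sum_{e}\mathbb P\{Z_e(p)\ge k\}\le9m\,p^{(k-1)/3}.$$

*Proof.* Put $\theta=p^{(k-1)/3}$. We may assume that $\theta<1/9$. Take the partition of Lemma 4 with $s=4/(\theta^2p\epsilon)$.

Let $e=uv$ lie in the piece $B$, and put $H=F_p-e$. Let $K_u$ and $K_v$ be the components of $u$ and $v$ in $H\cap B$, rooted at $u$ and $v$. Call $e$ *deep* if one of them has height at least $k$.

We first bound the probability $\pi$ that $e$ is deep. Let $N_j$ be the number of vertices of $B$ at distance $j$ from $\{u,v\}$. Then $\pi\le N_jp^j$ for each $1\le j\le k$, and $N_1+\dots+N_k\le s$. Since $p^k\le\theta^3<1/5$,
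$$\pi\le\frac{s}{\sum_{j=1}^kp^{-j}}=\frac{s\epsilon p^k}{1-p^k}=\frac{4\theta}{1-p^k}\le5\theta.\tag{2}$$

Now suppose that $e$ is not deep and that $Z_e(p)\ge k$, say with $\rho_H(u)\ge k$. The component of $u$ in $H$ is obtained from $K_u$ by attaching subtrees at boundary vertices of $B$. So Lemma 2 applies and yields a boundary vertex $b\in K_u$. Let $b'$ be the other boundary vertex of $B$, if there is one.

We claim that $B'$ can be chosen, equal to $B$ or to $B$ with an extra leaf at $b'$, so that in the percolated $B'-e$ the path from $u$ to $b$ is clear and $v$ is even. Recall that $\rho_H(v)$ is even, because $Z_e(p)>0$. There are two cases.

i) If $K_v$ contains no boundary vertex, then it is the whole component of $v$ in $H$, so $v$ is even. We choose $B'$ as Lemma 2 prescribes.

ii) If $b'\in K_v$, then $b$ is the only boundary vertex in $K_u$, so the path is clear in $K_u$. We attach the extra leaf exactly when $b'$ has an even child outside $B$ in the component of $H$ rooted at $v$. Every vertex of $K_v$ then has the same parity as in $H$.

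This proves the claim. Now move the root to $b$. The path from $b$ to $u$ is still clear. The vertex $u$ is even when $e$ is absent and odd when $e$ is present, and this change is passed along the path to $b$. Therefore $e$ is pivotal for $(B',b)$.

Each piece gives rise to at most four pairs $(B',b)$, and to none if it has no boundary vertex. Write $|B|$ for the number of edges of $B$. By Lemma 3, the expected number of edges that are not deep and have $Z_e(p)\ge k$ is at most
$$\sum_{B}2\sqrt{\frac{|B|}{p\epsilon}}\le2\sqrt{\frac{(16m/s)\,m}{p\epsilon}}=4\theta m,\tag{3}$$
where the sum is over the pieces with a boundary vertex. Summing (2) over all edges and adding (3) proves the theorem. ∎

## 4. Asymptotics of the recourse in forests

The upper bound now follows by integrating over the arrival time.

**Theorem 6.** *Let $F$ be a forest with $m$ edges whose components have diameter at most $D$, where $D\ge1$. For every integer $k\ge1$, the expected number of augmenting paths with more than $2k$ edges used by Algorithm S is at most $27m/(k+2)$. Furthermore,*
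$$\mathbb E\{R(F)\}\le m(1+54\log D).$$
*In particular, the expected recourse is $O(n\log n)$ on every forest with $n$ vertices.*

*Proof.* Let $t_e$ be the arrival time of $e$, and put $Z_e=Z_e(t_e)$. By Lemma 1, the arrival of $e$ costs at most $1+2Z_e$. Given $t_e=p$, the other edges are present independently with probability $p$. So Theorem 5 gives
$$\sum_e\mathbb P\{Z_e\ge k\}\le9m\int_0^1p^{(k-1)/3}\,dp=\frac{27m}{k+2}.$$
This proves the first assertion. Peel numbers are bounded by heights, so $Z_e\le D-1$, and
$$\mathbb E\{R(F)\}\le m+2\sum_{k=1}^{D-1}\frac{27m}{k+2}\le m+54m\log D.\qquad∎$$

Lemma 1 holds for every maximum matching. The bound therefore remains valid if an adversary may replace the current matching, free of charge, by any other maximum matching before each arrival.

The next result extends the lower bound for paths in [1] to every diameter.

**Theorem 7.** *There is a constant $c>0$ such that, whenever $4\le D<n$, some tree $T$ with $n$ vertices and diameter at most $D$ has $\mathbb E\{R^*(T)\}\ge cn\log D$.*

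*Proof.* Put $\ell=\lfloor D/2\rfloor$. Join a central vertex to one end of each of $\lfloor(n-1)/\ell\rfloor$ paths with $\ell$ vertices, called *legs*. Any remaining vertices form one shorter path, attached in the same way. Since $R^*(T)\ge\nu(T)\ge(n-1)/6$, we may assume that $D$ is large.

There are $\Omega(n)$ edges $f$ with at least $\ell/4$ edges of their leg on each side. Fix one, and regard its leg as part of a two-way infinite path with independent arrival times. For $j\ge1$, put $p_j=1-2^{-j}$. Let $A_j$ and $B_j$ be the numbers of vertices in the components of the two ends of $f$ in this infinite path, at time $p_j$ and with $f$ removed.

The variable $A_j$ is geometric on $\{1,2,\ldots\}$, and it is even with probability $p_j/(1+p_j)\ge1/3$. Given $A_j$, the missing edge at the far end of the component arrives by time $p_{j+1}$ with probability $1/2$. In that case $A_{j+1}-A_j$ is again geometric, and it is odd with probability at least $1/2$.

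The two sides and $f$ are independent. So, with probability at least $\frac12\left(\frac1{12}\right)^2=\frac1{288}$, the edge $f$ is present at time $p_j$, both $A_j$ and $B_j$ are even, and both $A_{j+1}$ and $B_{j+1}$ are odd. If $2^j\le\ell/100$, then the probability that $A_{j+1}$ or $B_{j+1}$ exceeds $\ell/4$ is at most $2e^{-12}$. Hence, with probability at least $1/300$, the event just described occurs and involves only edges of the leg.

In that case, the component of $f$ in $T$ is a path with an even number of vertices at both times. Its unique maximum matching omits $f$ at time $p_j$ and contains $f$ at time $p_{j+1}$. Summing over $f$ and over $1\le j\le\log_2(\ell/100)$ gives the result. ∎

## 5. Graphs with cycles

Both constructions in this section follow the plan of the lower bound in [1]: a long, well-connected graph carries pendant edges whose arrivals keep changing a parity. We use the following observation to turn these changes into recourse.

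**Lemma 8.** *Let $H$ be a spanning subgraph of $H'$, and let $f$ and $g$ be edges of $H'$ that are not in $H$. Suppose that*
$$\nu(H'-f)=\nu(H'-g)=\nu(H)<\nu(H').$$
*If $M$ and $M'$ are maximum matchings of $H$ and $H'$, then $M\triangle M'$ contains a path through both $f$ and $g$.*

*Proof.* Since $|M'|>|M|$, the set $M\triangle M'$ contains an augmenting path for $M$. The matching $M$ is maximum in both $H'-f$ and $H'-g$, so this path uses $f$ and $g$. ∎

We first show that Theorem 6 does not extend to graphs of treewidth two.

**Theorem 9.** *There are outerplanar graphs $G$ with $n$ vertices and maximum degree five for which $\mathbb E\{R^*(G)\}=\Omega(n^{3/2})$.*

*Proof.* By adding isolated vertices, it suffices to treat $n=3N$ with $N$ even. The vertices are $x_i,y_i,z_i$ for $1\le i\le N$. The edges are $x_ix_{i+1}$, $x_ix_{i+2}$, $x_iy_i$, and $y_iz_i$, whenever the indices are in range, and we say that each of these has *position* $i$. The graph is a strip of triangles with pendant paths, so it is outerplanar. It has $4N-3$ edges, and we call the $y_iz_i$ its *leaf edges*.

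Put $r=\lfloor\sqrt N/20\rfloor$. Let $\mathcal A$ be the event that the positions of the last $r$ edges to arrive are at most $N-10$ and differ pairwise by at least $10$. For large $N$,
$$\mathbb P\{\mathcal A^c\}\le\binom r2\frac{76}{4N-4}+\frac{40r}{4N-3}\le\frac1{40}.$$

Assume $\mathcal A$, and let $H$ be $G$ with some of the last $r$ edges removed. Let $J$ be the set of positions of the missing leaf edges. The vertices $z_i$ with $i\in J$ are isolated, so
$$\nu(H)\le\big\lfloor(3N-|J|)/2\big\rfloor.\tag{4}$$

We claim that equality holds when $|J|$ is even. Use the edges $y_iz_i$ for $i\notin J$ and $x_iy_i$ for $i\in J$, and pair the remaining $x_i$ consecutively from the left. A pair $x_ax_{a+2}$ occurs only when $a+1\in J$, and then this edge is present. If a pair $x_ax_{a+1}$ is a missing edge, then the next pair is $x_{a+2}x_{a+3}$, and we replace the two by $x_ax_{a+2}$ and $x_{a+1}x_{a+3}$. By $\mathcal A$, these replacements do not overlap and all the edges finally used are present. This proves the claim.

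List the leaf edges among the last $r$ edges as $f_1,\ldots,f_q$, going backwards in time. For $j\le q/2$, let $H$ be the graph just before $f_{2j}$ arrives, and let $H'$ be the graph just after $f_{2j-1}$ arrives. On $\mathcal A$, the claim and (4) show that Lemma 8 applies. The recourse between these two moments is thus at least $d_j/2$, where $d_j$ is the distance between the positions of $f_{2j}$ and $f_{2j-1}$. These time intervals are disjoint.

Let $S=\sum_jd_j$, defined whether or not $\mathcal A$ holds. Then $S\le rN/2$. We have $\mathbb E\{q\}\ge r/4$, and given $q$, each $d_j$ has mean $(N+1)/3$. Therefore
$$2\,\mathbb E\{R^*(G)\}\ge\mathbb E\{S\}-\frac{rN}2\,\mathbb P\{\mathcal A^c\}\ge\Big(\frac r8-\frac12\Big)\frac N3-\frac{rN}{80}=\Omega(N^{3/2}).\qquad∎$$

For general graphs we use a chain of layers, each of size only $\Theta(\sqrt{\log n})$. Such layers are too thin to rule out vertices of small degree, so we cannot rely on perfect matchings. We use instead the following parts of the Gallai–Edmonds theorem ([8], Theorem 3.2.1).

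*Let $U$ be the set of vertices of a graph that are missed by some maximum matching, and let $A$ be the set of their neighbours outside $U$. Every maximum matching misses at most one vertex in each component of the subgraph induced by $U$, and matches the vertices of $A$ into distinct such components. Every vertex of $A$ has neighbours in at least two of these components.*

Put $h=\lceil2\sqrt{\log_2n}\,\rceil$ and $L=\lfloor n/(60h)\rfloor$. For $1\le i\le L$, the *layer* $W_i$ is the union of two disjoint sets $C_i$ and $X_i$, each of size $20h$. Join two vertices by an *inner edge* if they lie in the same layer or in consecutive layers. Join each vertex of each $X_i$ to a new vertex of its own by a *leaf edge*. Finally, add isolated vertices to reach a total of $n$, and call the graph $G$.

Let $\mathcal E$ be the event that, for every $i<L$, any two disjoint $h$-subsets of $W_i\cup W_{i+1}$ are joined by an edge of $G_{1/2}$. Then
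$$\mathbb P\{\mathcal E^c\}\le L\,4^{80h}\,2^{-h^2}\to0.$$
Call a vertex of $W_i$ *rich* if it has at least $7h$ neighbours in $C_i$ in the graph $G_{1/2}$. By Hoeffding's inequality, this fails with probability $e^{-\Omega(h)}$. Call a vertex of $X_i$ *typical* if all vertices in its own layer and in the adjacent layers are rich.

For $G_{1/2}\subseteq H\subseteq G$, let $H^\circ$ be the subgraph of $H$ induced by the layer vertices that have no leaf edge in $H$. A leaf can always be matched to its neighbour without loss, so
$$\nu(H)=\nu(H^\circ)+(\text{number of leaf edges in }H).\tag{5}$$
We call $H$ *loose* if some maximum matching of $H^\circ$ misses a rich vertex of $H^\circ$, and *tight* otherwise.

**Lemma 10.** *Assume $\mathcal E$, and let $G_{1/2}\subseteq H\subseteq G$.*

i) *Adding an inner edge with two rich ends does not change $\nu(H)$.*

ii) *Let $f\notin H$ be the leaf edge at a typical vertex $x$. If $H$ is tight, then $\nu(H+f)=\nu(H)$ and $H+f$ is loose. If $H$ is loose, then $\nu(H+f)=\nu(H)+1$ and $H+f$ is tight.*

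*Proof.* Let $U$ and $A$ be the Gallai–Edmonds sets of $H^\circ$. In a maximum matching, the partners of the vertices of $A\cap W_i$ lie in distinct components of $H^\circ[U]$. They therefore form an independent set, contained in three layers. By $\mathcal E$, an independent set has fewer than $2h$ vertices in any layer. Thus $|A\cap W_i|<6h$.

The graph $H^\circ[C_i\setminus A]$ has more than $14h$ vertices. It has a component $K_i$ with at least $h$ vertices, since otherwise some union of its components would have between $h$ and $2h$ vertices, contrary to $\mathcal E$. By $\mathcal E$ again, fewer than $h$ of its vertices lie outside $K_i$. So $|C_i\setminus K_i|<7h$.

The sets $K_i$ and $K_{i+1}$ are joined by an edge, so all the $K_i$ lie in a single component $K$ of $H^\circ-A$. Every rich vertex of $H^\circ-A$ has a neighbour in some $K_i$, and hence lies in $K$.

The components of $H^\circ[U]$ are components of $H^\circ-A$. So if $U$ contains a rich vertex, then $K$ is a component of $H^\circ[U]$ and contains all rich vertices of $U$. It follows that
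$$\text{no maximum matching of $H^\circ$ misses two rich vertices.}\tag{6}$$
A new edge increases the matching number only if some maximum matching misses both of its ends. Together with (5), this proves (i).

For (ii), note that $(H+f)^\circ=H^\circ-x$. Suppose that $H$ is tight. Then $x\notin U$, so $\nu(H^\circ-x)=\nu(H^\circ)-1$, and (5) gives $\nu(H+f)=\nu(H)$. Take a maximum matching of $H^\circ$ and delete its edge $xw$. The result is a maximum matching of $H^\circ-x$ that misses $w$. Since $x$ is typical, $w$ is rich, and so $H+f$ is loose.

Suppose instead that $H$ is loose, so that $K\subseteq U$. All neighbours of $x$ are rich, so those in $U$ lie in the single component $K$. Hence $x\notin A$, and therefore $x\in K\subseteq U$. So $\nu(H^\circ-x)=\nu(H^\circ)$, and (5) gives $\nu(H+f)=\nu(H)+1$. Every maximum matching of $H^\circ-x$ is a maximum matching of $H^\circ$ that misses $x$. By (6) it misses no other rich vertex, and so $H+f$ is tight. ∎

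**Theorem 11.** *The graph $G$ just constructed satisfies $\mathbb E\{R^*(G)\}=\Omega\big(n^2/\sqrt{\log n}\big)$.*

*Proof.* Consider the edges that arrive after time $1/2$. Call such an edge a *switch* if it is the leaf edge at a typical vertex, *neutral* if it is an inner edge with two rich ends, and *bad* otherwise. The expected number of bad edges is $O(nh^2)e^{-\Omega(h)}=o(n)$, and there are $20hL$ leaf edges in all.

Hence, with probability tending to one, $\mathcal E$ holds, there are $o(n)$ bad edges, and the number $t$ of switches is at least $5hL$. Condition on such a graph $G_{1/2}$. The remaining edges arrive in uniformly random order.

Group the switches, in order of arrival, into $\lfloor t/3\rfloor$ consecutive triples $(f_1,f_2,f_3)$. Call a triple *spread* if $f_2$ is at least $L/40$ layers away from both $f_1$ and $f_3$. A layer carries at most $20h$ switches, so a given triple fails to be spread with probability at most
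$$2\cdot\frac{20h\,(L/20+1)}{t-1}\le\frac25+o(1).$$
Each bad edge arrives during at most one triple. So the expected number of spread triples during which no bad edge arrives is at least $t/6-o(n)=\Omega(n)$.

Take such a triple. By Lemma 10(ii), the graph is tight either just before or just after the arrival of $f_1$. Call this tight graph $H$. Let $f$ and $g$ be the next two switches, so that $(f,g)$ is $(f_1,f_2)$ or $(f_2,f_3)$, and let $H'$ be the graph just after $g$ arrives.

All other edges of $H'$ that are not in $H$ are neutral. By Lemma 10(i), we may add them last without changing any matching number. Lemma 10(ii) now gives
$$\nu(H'-g)=\nu(H+f)=\nu(H),\qquad\nu(H'-f)=\nu(H+g)=\nu(H),$$
and
$$\nu(H')=\nu(H+f+g)=\nu(H)+1.$$
By Lemma 8, the recourse during the triple is at least $L/40$. The triples occupy disjoint time intervals, so the expected total is $\Omega(nL)=\Omega(n^2/h)$. ∎

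Table 1 compares these results with those of [1].

**Table 1.** Worst-case expected recourse under random edge arrivals

| Family | From [1] | This paper |
|---|---|---|
| Trees | $\Omega(n\log n)$ and $O(n\log^2n)$ | $\Theta(n\log n)$ |
| Trees of diameter at most $D$, $4\le D<n$ | $O(n\log^2n)$ | $\Theta(n\log D)$ |
| Outerplanar graphs of bounded degree | $\Omega(n\log n)$ | $\Omega(n^{3/2})$ |
| All graphs | $\Omega(n^2/\log n)$ | $\Omega(n^2/\sqrt{\log n})$ |

## 6. Further directions

Algorithm S augments at most $n/2$ times, so its recourse is $O(n^2)$ on every graph. We do not know where the truth lies between this bound and Theorem 11. Much thinner layers will not help in our construction, because consecutive layers need on the order of $\log n$ possible edges between them to keep the whole chain connected at time $1/2$.

It would also be good to know which classes between forests and outerplanar graphs have expected recourse $O(n\log n)$. Cactus graphs are a natural first case. Odd cycles destroy the monotonicity used in Lemma 3, so that step would need a replacement.
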